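\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fI}{\mathfrak{I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\covol}{covol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
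\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Local statistics and average rank]{A short proof of the local statistics and the average rank bound for hyperelliptic curves with a Weierstrass point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30, 11G40}

\begin{document}

\begin{abstract}
Jeong and Park found the leading term of the density of genus $g$ hyperelliptic curves with a Weierstrass point, over a number field of degree $D$, whose Jacobians have given abelian, toric, and unipotent ranks at a prime.
Under the Hasse--Weil conjecture and the generalized Riemann hypothesis, they also bounded the average analytic rank by $\frac12+\frac{3g(2g+1)D}{2}$.
We give short proofs of both theorems, by lifting torsion points and by varying the constant term of the defining polynomial.
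The argument improves the rank bound to $3g$, and with one more computation to $2g+\frac12$, over every number field.
\end{abstract}

\maketitle

\section{Introduction}

Under the generalized Riemann hypothesis, the explicit formula turns an estimate for averages of Frobenius traces into a bound for the average analytic rank.
Brumer \cite{Bru}, Heath-Brown \cite{HB}, and Young \cite{You} obtained in this way the bounds $2.3$, $2$, and $\frac{25}{14}$ for elliptic curves over $\bQ$, and Michel \cite{Mic} studied families of abelian varieties over $\bQ$.
Cho--Jeong \cite{CJ} estimated the traces by counting curves with local conditions.
Over a number field of degree $D$, this method led to the bound $\frac{9D+1}{2}$ of Phillips \cite{Phi} for elliptic curves, and to the moment bounds of Phillips--Sharma \cite{PS}.
Jeong--Park \cite{JP} extended it to hyperelliptic curves with a Weierstrass point.
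The purpose of this paper is to prove their two main theorems more simply.

Let $K$ be a number field of degree $D$, let $g\geq1$, and put $n=2g+1$.
A genus $g$ hyperelliptic curve over $K$ with a marked Weierstrass point has an equation
\begin{align*}
    C_{\bfa}: y^2=f_{\bfa}(x):=x^n+a_2x^{n-2}+\cdots+a_{n-1}x+a_n, \qquad \bfa=(a_2,\ldots,a_n)\in K^{2g},
\end{align*}
where the discriminant $\Delta(\bfa)$ of $f_{\bfa}$ is nonzero.
The set $\cH_{g,1}(K)$ of isomorphism classes is the set of orbits of such vectors under the action $\xi\cdot\bfa:=(\xi^{2i}a_i)_i$ of $K^\times$.
We write $\cH_{g,1}(K)(X)$ for the classes of height at most $X$, where the height is that of \cite{JP} (see section \ref{subsec: height}).

For a prime $\fp$ of $K$, let $\tau_{\fp}(C)=(a,t,u)$ consist of the abelian, toric, and unipotent ranks of the identity component of the special fiber at $\fp$ of the N\'eron model of the Jacobian of $C$.
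Put
\begin{align} \label{eqn: Pr}
    \mathrm{Pr}_{\fp}(a,t,u):=\lim_{X\to\infty}
    \frac{\#\{C\in\cH_{g,1}(K)(X):\tau_{\fp}(C)=(a,t,u)\}}{\#\cH_{g,1}(K)(X)}.
\end{align}
If a partition $\lambda\vdash n$ has $2a_0+1$ odd parts and $t_0$ even parts, we set $\tau_0(\lambda):=(a_0,t_0,u_0)$ with $u_0=g-a_0-t_0$.
Let $M_g(a,t,u)$ be the number of $\lambda\vdash n$ with $\tau_0(\lambda)=(a,t,u)$.
The first theorem is \cite[Theorem 1.1]{JP}.

\begin{theorem} \label{mainthm: probability}
Let $\fp$ be a prime of $K$ whose residue field $\bF_q$ has characteristic $p>2g+1$.
For all nonnegative integers $a,t,u$ with sum $g$, the limit \eqref{eqn: Pr} exists and
\begin{align*}
    \mathrm{Pr}_{\fp}(a,t,u)=\frac{M_g(a,t,u)}{q^{t+2u}}+O_g(q^{-t-2u-1}).
\end{align*}
In addition, $\mathrm{Pr}_{\fp}(g,0,0)=1-q^{-1}+O_g(q^{-2})$.
\end{theorem}

The second theorem concerns the analytic rank $r(C)$ of $C/K$.

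\begin{theorem} \label{mainthm: rank}
Suppose that the $L$-functions of the curves in $\cH_{g,1}(K)$ satisfy the Hasse--Weil conjecture and the generalized Riemann hypothesis. Then
\begin{align*}
    \limsup_{X\to\infty}\frac{1}{\#\cH_{g,1}(K)(X)}\sum_{C\in\cH_{g,1}(K)(X)}r(C)\leq 3g.
\end{align*}
\end{theorem}

Since $3g<\frac12+\frac{3g(2g+1)D}{2}$ for all $g,D\geq1$, this contains \cite[Theorem 1.2]{JP}.
Remark \ref{rem: second moment} lowers the bound further to $2g+\frac12$.
For the average algebraic rank, the unconditional bound $\frac32$ is due to Bhargava--Gross \cite{BG} over $\bQ$ and to Bhargava--Shankar--Wang \cite{BSW} over number fields.

\smallskip

For Theorem \ref{mainthm: probability}, we keep the plan of \cite{JP}: one sorts the equations by the root multiplicities of $f_{\bfa}$ modulo $\fp$, and reads off the ranks from the naive model when that model is regular.
The difficulty lies in the nonregular models.
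For these, Jeong--Park prove $a\geq a_0$ and $t\geq t_0$ using the theory of cluster pictures \cite{DDMM}.
However, only the inequality $2a+t\geq 2a_0+t_0$ is needed.
It compares two counts of torsion points, and follows from Hensel's lemma.
The same inequality bounds the conductor, and so it also replaces the theorem of Obus--Srinivasan \cite{OS} used in \cite{JP}.

For Theorem \ref{mainthm: rank}, Jeong--Park use a counting theorem with an error term uniform in $\fp$ \cite{CJP}, compute the Euler factors of curves with nodal reduction, and estimate two moments on each of four strata.
We need none of these steps.
Since ranks are nonnegative, we may enlarge the family slightly, to a smoothly weighted union of cosets of a fixed lattice.
Then we sum over the constant term $a_n$ alone, and the first moment cancels because a quadratic character has mean zero.
Bad primes and squares of primes are bounded curve by curve.
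The only count of curves in either proof is an asymptotic formula without an error term, which we prove by Riemann sums.

The tools themselves are classical.
The lifting of torsion points and the tameness for $p>2g+1$ go back to Serre--Tate \cite{ST} and Grothendieck \cite{SGA7}.
Smooth weights, Poisson summation, cancellation in the constant term, and the truncation of a sieve by positivity all appear in the work of Heath-Brown \cite{HB} on elliptic curves over $\bQ$.

In section \ref{sec: setup}, we compare the ranks and choose integral equations for the curves.
Theorem \ref{mainthm: probability} is proved in section \ref{sec: counting}, and Theorem \ref{mainthm: rank} in section \ref{sec: AR}.

\section{Rank comparison and integral equations} \label{sec: setup}

In sections \ref{sec: setup} and \ref{sec: counting}, we fix a prime $\fp$ as in Theorem \ref{mainthm: probability}.
Let $\cO_{\fp}$ be the ring of integers of $K_{\fp}$ and $\pi$ a uniformizer.
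Let $R$ be the strict henselization of $\cO_{\fp}$, with fraction field $F$ and residue field $k=\overline{\bF}_q$.
The absolute Galois group $I$ of $F$ is the inertia group at $\fp$.

\subsection{The naive model}

Let $\bfa\in\cO_{\fp}^{2g}$ with $\Delta(\bfa)\neq0$.
Write $f=f_{\bfa}$, let $J$ be the Jacobian of $C_{\bfa}$ over $F$, and let $\tau(\bfa)=(a,t,u)$ be its rank triple.
Passing from $K_{\fp}$ to $F$ does not change this triple.
Let $\alpha_1,\ldots,\alpha_s\in k$ be the distinct roots of the reduction $\overline f$, and let $\lambda=(m_1,\ldots,m_s)\vdash n$ be their multiplicities.
With $\tau_0(\lambda)=(a_0,t_0,u_0)$, we have $s=2a_0+1+t_0$, and hence
\begin{align} \label{eqn: d}
    d(\lambda):=n-s=2g-(2a_0+t_0)=t_0+2u_0.
\end{align}

The \emph{naive model} $\cC$ is the double cover of $\mathbb{P}^1_R$ with charts $y^2=f(x)$ and $y_1^2=x_1^{n+1}f(1/x_1)$, where $x_1=1/x$ and $y_1=y/x^{g+1}$.
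It is flat and projective over $R$, and its fibers are geometrically integral because $n$ is odd.
It is smooth over $R$ except at the points $(\alpha_j,0)$ of $\cC_k$ with $m_j\geq2$.
We use the following textbook facts.

\begin{theorem} \label{thm: Pic}
Let $\cC$ be a flat projective curve over $R$ with geometrically integral fibers, whose generic fiber is smooth with Jacobian $J$.
\begin{enumerate}
    \item $\Pic^0_{\cC/R}$ is a smooth separated group scheme of finite type, with fibers $J$ and $\Pic^0_{\cC_k/k}$.
    \item If $\cC$ is regular, then $\Pic^0_{\cC/R}$ is the N\'eron model of $J$.
    \item The abelian rank of $\Pic^0_{\cC_k/k}$ is the genus of the normalization of $\cC_k$. Its toric rank is $\sum_{z\in\cC(k)}(b_z-1)$, where $b_z$ is the number of points of the normalization above $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[\S9.3, Theorem 1]{BLR}, \cite[\S9.5, Theorem 1]{BLR}, and \cite[\S7.5]{Liu}.
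\end{proof}

Part (2) of the next proposition is the regularity criterion of \cite[Proposition 2.3]{JP}.

\begin{proposition} \label{prop: comparison}
With the notation above, the following hold.
\begin{enumerate}
    \item We have $t+2u\leq d(\lambda)$.
    \item If each multiple root $\alpha_j$ has a lift $c_j\in R$ with $f(c_j)\notin\pi^2R$, then $\tau(\bfa)=\tau_0(\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The normalization of $\cC_k$ is given by $y^2=\prod_{m_j\text{ odd}}(x-\alpha_j)$.
It has genus $a_0$, and it has two points above $\alpha_j$ if $m_j$ is even and one if $m_j$ is odd.
So $\Pic^0_{\cC_k/k}$, which has dimension $g$, has rank triple $\tau_0(\lambda)$.

(1) Let $G$ be either $\Pic^0_{\cC/R}$ or the N\'eron model $\mathcal{J}$ of $J$.
For $e$ prime to $p$, the kernel $G[e]$ is \'etale and separated over $R$.
By Hensel's lemma and separatedness,
\begin{align*}
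    G(k)[e]\cong G(R)[e]\hookrightarrow J(F)[e],
\end{align*}
and the last map is bijective for $G=\mathcal{J}$.
A connected smooth commutative group over $k$ with ranks $(a,t,u)$ has $e^{2a+t}$ points killed by $e$.
Therefore
\begin{align*}
    e^{2a_0+t_0}\leq\#J(F)[e]=\#\mathcal{J}(k)[e]\leq\#\pi_0(\mathcal{J}_k)\cdot e^{2a+t}.
\end{align*}
Letting $e\to\infty$ gives $2a_0+t_0\leq2a+t$.
Now (1) follows from \eqref{eqn: d}, as $t+2u=2g-(2a+t)$.

(2) At a multiple root we have $f'(c_j)\in\pi R$.
Hence $y^2-f(x)\equiv-f(c_j)\not\equiv0$ modulo $(\pi,x-c_j,y)^2$.
Thus $\cC$ is regular, and Theorem \ref{thm: Pic} (2) applies.
\end{proof}

\subsection{The action of inertia}

Choose a prime $\ell$ which is a primitive root modulo $p$.
Since $p-1>2g$, none of $\ell-1,\ldots,\ell^{2g}-1$ is divisible by $p$.
So the profinite group $\mathrm{GL}_{2g}(\bZ_\ell)$ has order prime to $p$.
In particular, $I$ acts tamely on $V:=T_\ell J\otimes\bQ_\ell$.
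By \cite[Expos\'e IX, \S2.2 and Th\'eor\`eme 2.4]{SGA7},
\begin{align} \label{eqn: invariants}
    \dim V^I=2a+t, \qquad \dim\bigl(V^I\cap(V^I)^\perp\bigr)=t,
\end{align}
where $\perp$ refers to the Weil pairing.
Since $(V^I)^\perp=\sum_{\gamma\in I}(\gamma-1)V$, the $I$-module $V$ determines $\tau(\bfa)$.

The next lemma ensures that the limit \eqref{eqn: Pr} exists.
Local constancy is known much more generally by Kisin \cite{Kis}, and \cite{JP} quotes it from \cite{DDMM}.
We include a direct proof.

\begin{lemma} \label{lem: locally constant}
The function $\tau$ is locally constant on $\{\bfa\in\cO_{\fp}^{2g}:\Delta(\bfa)\neq0\}$.
\end{lemma}
\begin{proof}
Let $\bfz=(z_2,\ldots,z_n)$ be variables, and let $B$ be the henselization of $R[\bfz]$ at $(\pi,\bfz)$.
Then $\Delta(\bfa+\Delta(\bfa)\bfz)\in\Delta(\bfa)B^\times$.
So the vector $\bfa+\Delta(\bfa)\bfz$ defines a smooth projective curve over $B[1/\pi]$.
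The $\ell$-adic Tate module of its Jacobian is a local system whose monodromy group has order prime to $p$.

The ring $B$ is strictly henselian, and both $B$ and $B/\pi B$ are regular.
By Abhyankar's lemma \cite[Expos\'e XIII, Corollaire 5.3]{SGA1}, a connected \'etale Galois cover of $\Spec B[1/\pi]$ of degree $e$ prime to $p$ is obtained by adjoining $\pi^{1/e}$.
Hence our local system is pulled back from $\Spec F$, and all sections of $\Spec B[1/\pi]\to\Spec F$ give the same $I$-module.
Each value of $\bfz$ in $(\pi\cO_{\fp})^{2g}$ defines such a section.
Thus $\tau$ is constant on the class of $\bfa$ modulo $\pi\Delta(\bfa)$.
\end{proof}

\subsection{Heights and integral equations} \label{subsec: height}

For an infinite place $v$, let $|\cdot|_v$ be the usual absolute value raised to the power $[K_v:\bR]$.
The height is
\begin{align*}
    H(C_{\bfa}):=\frac{1}{N\fI(\bfa)}\prod_{v\mid\infty}\|\bfa\|_v, \qquad
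    \|\bfa\|_v:=\max_i|a_i|_v^{1/(2i)}, \qquad
    \fI(\bfa):=\prod_{\fq}\fq^{\min_i\lfloor\ord_{\fq}(a_i)/(2i)\rfloor}.
\end{align*}
Since $\fI(\xi\cdot\bfa)=\xi\fI(\bfa)$, each curve determines an ideal class.
It suffices to prove both theorems for the curves in each of the finitely many classes.
So we fix an integral ideal $\fc$, which we may take prime to $\fp$, and let $\cH(X)\subset\cH_{g,1}(K)(X)$ be the set of curves in the class of $\fc$.

Put $K_\infty=K\otimes_{\bQ}\bR$.
For $Q\leq\infty$, we define subsets of $K_\infty^{2g}$ by
\begin{align*}
    \Lambda:=\prod_{i=2}^n\fc^{2i}, \qquad
    \Lambda_Q:=\Lambda\setminus\bigcup_{N\fq\leq Q}\ \prod_{i=2}^n(\fc\fq)^{2i},
\end{align*}
where $\fq$ runs over primes.
Then $\Lambda_\infty=\{\bfa:\fI(\bfa)=\fc\}$.
For $Q<\infty$, the set $\Lambda_Q$ is a finite union of cosets of $\prod_i\fb_Q^{2i}$, where $\fb_Q:=\fc\prod_{N\fq\leq Q}\fq$.
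We normalize the Lebesgue measure on $K_\infty^{2g}$ so that $\Lambda$ has covolume $1$.
For a function $W$ on $K_\infty^{2g}$, put
\begin{align*}
    W_X(\bfa):=W(X^{-1/D}\cdot\bfa)=W(X^{-4/D}a_2,\ldots,X^{-2n/D}a_n).
\end{align*}
Then $\int W_X=X^w\int W$, where $w:=4+6+\cdots+2n$.
The following is Schanuel's construction \cite{Sch}, which was adapted to weighted projective spaces by Deng \cite{Den}.

\begin{lemma} \label{lem: domain}
There is a compactly supported Riemann integrable function $\omega:K_\infty^{2g}\to[0,1]$, vanishing where $\Delta=0$ and with $\int\omega>0$, such that for every $X>0$ and every function $h$ on $\cH_{g,1}(K)$,
\begin{align*}
    \sum_{C\in\cH(X)}h(C)=\sum_{\bfa\in\Lambda_\infty,\ \Delta(\bfa)\neq0}\omega_X(\bfa)h(C_{\bfa}).
\end{align*}
\end{lemma}
\begin{proof}
When $\Delta(\bfa)\in K_\infty^\times$, put $L(\bfa)=(\log\|\bfa\|_v)_{v\mid\infty}$.
The action of $\xi\in K_\infty^\times$ translates $L$ by $(\log|\xi|_v)_v$.
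For $\xi=X^{1/D}$ this vector is $(\log X)\bfe$, where $\bfe=([K_v:\bR]/D)_v$.
For $\xi\in\cO_K^\times$, these vectors form a lattice in the hyperplane of coordinate sum zero, and the vector vanishes exactly on the group $\mu_K$ of roots of unity.
Let $\Pi$ be a half-open fundamental parallelepiped of this lattice, and put
\begin{align*}
    \Omega:=\{\bfa:\Delta(\bfa)\in K_\infty^\times,\ L(\bfa)\in\Pi+(-\infty,\log N\fc]\,\bfe\}, \qquad
    \omega(\bfa):=\frac{\mathbf{1}_\Omega(\bfa)}{\#(\mu_K\cdot\bfa)}.
\end{align*}
The representatives in $\Lambda_\infty$ of a curve $C$ in the class of $\fc$ form one $\cO_K^\times$-orbit.
Those with $L(\bfa)\in\Pi+\bR\bfe$ form one $\mu_K$-orbit.
Since the coordinates of $L(\bfa)$ add up to $\log(H(C)N\fc)$, this orbit lies in $X^{1/D}\cdot\Omega$ if and only if $H(C)\leq X$.
This proves the identity.

The set $\Omega$ is bounded and has nonempty interior.
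The stabilizer of $\bfa$ in $\mu_K$ is $\{\pm1\}$ when $a_2a_3\in K_\infty^\times$.
So $\omega$ is locally constant, except where $a_2a_3\Delta(\bfa)\notin K_\infty^\times$ or where $L(\bfa)$ lies on one of finitely many affine hyperplanes.
These sets have measure zero, and hence $\omega$ is Riemann integrable.
\end{proof}

\section{Counting and local probabilities} \label{sec: counting}

\subsection{Global and local counting}

For $c\in K_\infty$, let $|c|$ be the largest of the usual absolute values of its components.
Distinct elements of a nonzero fractional ideal $\fa$ are at distance at least $(N\fa)^{1/D}$.
Hence, for all $Y>0$,
\begin{align} \label{eqn: packing}
    \#\{c\in\fa:0<|c|^D\leq Y\}\ll_K Y/N\fa.
\end{align}
Indeed, the set is empty if $Y<N\fa$, and otherwise we pack disjoint balls around its points.

Let $\mu$ be the Haar probability measure on $\cO_{\fp}^{2g}$.
Put $U:=\cO_{\fp}^{2g}\setminus\prod_i\pi^{2i}\cO_{\fp}$, so that $\mu(U)=1-q^{-w}$ and $\Lambda_Q\subset U$ for $Q\geq q$.
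The numbers $\delta_Q:=\prod_{N\fq\leq Q}(1-N\fq^{-w})$ decrease to $\delta_\infty>0$.

\begin{proposition} \label{prop: global counting}
Let $W$ be a compactly supported Riemann integrable function on $K_\infty^{2g}$, let $A\subset U$ be compact and open, and let $q\leq Q\leq\infty$. As $X\to\infty$,
\begin{align*}
    \sum_{\bfa\in\Lambda_Q\cap A}W_X(\bfa)=\left(\delta_Q\frac{\mu(A)}{\mu(U)}\int W+o(1)\right)X^w.
\end{align*}
In particular, $\#\cH(X)\sim\delta_\infty X^w\int\omega$.
\end{proposition}
\begin{proof}
For $Q<\infty$, the set $\Lambda_Q\cap A$ is a finite union of cosets of a product of $2g$ ideals.
Its density is $\delta_Q\mu(A)/\mu(U)$ by the Chinese remainder theorem.
The action of $X^{-1/D}$ shrinks a fundamental cell of each of these ideals to a point, so the claim is the convergence of Riemann sums.

To pass to $Q=\infty$, we count the points of $\Lambda_Q\setminus\Lambda_\infty$ in the support of $W_X$, where $|a_i|^D\ll X^{2i}$.
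Those with a zero coordinate number $O(X^{w-4})$.
By \eqref{eqn: packing}, the others number
\begin{align*}
    \ll\sum_{N\fq>Q}\ \prod_{i=2}^n\frac{X^{2i}}{N\fq^{2i}}\ll\frac{X^w}{Q}.
\end{align*}
Now let $X\to\infty$ and then $Q\to\infty$.
The last assertion follows from Lemma \ref{lem: domain}.
\end{proof}

For $\lambda\vdash n$, let $S_\lambda$ be the set of $\bfa\in\cO_{\fp}^{2g}$ for which $\overline{f}_{\bfa}$ has root multiplicities $\lambda$.
The next lemma corresponds to \cite[Lemma 3.5 and Proposition 3.6]{JP}.

\begin{lemma} \label{lem: local counting}
We have $\mu(S_\lambda)=q^{-d(\lambda)}(1+O_g(q^{-1}))$.
Moreover, $\tau(\bfa)=\tau_0(\lambda)$ on $S_\lambda$ outside a subset of measure at most $gq^{-1}\mu(S_\lambda)$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ has $s$ parts, of which $s_m$ are equal to $m$.
A monic polynomial over $\bF_q$ with multiplicities $\lambda$ is uniquely $\prod_mh_m^m$, where $h_m$ is monic of degree $s_m$ and $\prod_mh_m$ has nonzero discriminant.
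This discriminant is a nonzero polynomial of degree $O_g(1)$ in the $s$ coefficients of the $h_m$.
So there are $q^s+O_g(q^{s-1})$ such polynomials.
The substitution $x\mapsto x+b$ adds $nb$ to the coefficient of $x^{n-1}$, so this coefficient vanishes for exactly one in $q$ of them.
Dividing by $q^{n-1}$ gives the first claim.

For the second, fix a class modulo $\pi$ in $S_\lambda$ and lifts $c_j\in R$ of the multiple roots, of which there are at most $g$.
Fix also $a_2,\ldots,a_{n-1}$.
There are $q$ possibilities for $a_n$ modulo $\pi^2$, and for each $j$ at most one of them gives $f_{\bfa}(c_j)\in\pi^2R$.
Since $\{\Delta=0\}$ has measure zero, Proposition \ref{prop: comparison} (2) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm: probability}}

For $\tau=(a,t,u)$, put
\begin{align*}
    A_\tau:=\{\bfa\in\cO_{\fp}^{2g}:\Delta(\bfa)\neq0,\ \tau(\bfa)=\tau\}.
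\end{align*}
By Lemma \ref{lem: locally constant}, the set $A_\tau\cap U$ is an increasing union of compact open sets.
By Lemma \ref{lem: domain} and Proposition \ref{prop: global counting}, the proportion of $C\in\cH(X)$ with $\tau_{\fp}(C)=\tau$ therefore has lower limit at least $\mu(A_\tau\cap U)/\mu(U)$.
As $\tau$ varies, both the proportions and these lower bounds add up to $1$.
Hence each limit exists, and
\begin{align*}
    \mathrm{Pr}_{\fp}(\tau)=\frac{\mu(A_\tau\cap U)}{\mu(U)}=\mu(A_\tau)+O(q^{-w}).
\end{align*}

Put $c=t+2u$, and note that $c+1\leq n<w$.
By Proposition \ref{prop: comparison} (1), the set $A_\tau$ does not meet $S_\lambda$ when $d(\lambda)<c$.
By Lemma \ref{lem: local counting}, the sets $S_\lambda$ with $d(\lambda)>c$, and the exceptional subsets of those with $d(\lambda)=c$, have total measure $O_g(q^{-c-1})$.
Since $\tau_0(\lambda)=\tau$ implies $d(\lambda)=c$, we obtain
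\begin{align*}
    \mu(A_\tau)=\sum_{\tau_0(\lambda)=\tau}\mu(S_\lambda)+O_g(q^{-c-1})=M_g(a,t,u)q^{-c}+O_g(q^{-c-1}).
\end{align*}

Finally, $c=0$ only for $(g,0,0)$, and $c=1$ only for $(g-1,1,0)$.
The latter triple comes from the single partition $(2,1,\ldots,1)$.
As the probabilities add up to $1$, we get $\mathrm{Pr}_{\fp}(g,0,0)=1-q^{-1}+O_g(q^{-2})$.
\qed

\section{Average analytic rank} \label{sec: AR}

We keep $\fc$ fixed, but now $\fp$ runs over all primes of $K$, and $q=N\fp$.
For odd $q$, let $\chi_{\fp}$ be the quadratic character of $\bF_q=\cO_K/\fp$, with $\chi_{\fp}(0)=0$.
Fix a large $Q<\infty$ and a smooth compactly supported function $W\geq\omega$ on $K_\infty^{2g}$.
Implied constants may depend on $K$, $g$, $\fc$, $Q$, $W$, and the test function chosen below, but not on $X$, $\fp$, or $\bfa$.

\subsection{The first moment}

\begin{lemma} \label{lem: Poisson}
Let $\Phi$ be a smooth compactly supported function on $K_\infty$, and let $j\geq2$.
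For every nonzero ideal $\fa$, every $c_0\in K_\infty$, and every $Y>0$,
\begin{align*}
    \sum_{c\in c_0+\fa}\Phi(Y^{-1/D}c)=\frac{Y}{\covol(\fa)}\left(\int\Phi+O\bigl((N\fa/Y)^j\bigr)\right).
\end{align*}
The implied constant depends only on $K$, $j$, and bounds for the support and the derivatives of $\Phi$.
\end{lemma}
\begin{proof}
The dual of $\fa$ under the trace pairing is $(\fa\mathfrak{d})^{-1}$, where $\mathfrak{d}$ is the different.
By Poisson summation, the error inside the parentheses is at most
\begin{align*}
    \sum_{\eta}|\widehat\Phi(Y^{1/D}\eta)|\ll\sum_{\eta}(Y|\eta|^D)^{-j},
\end{align*}
where $\eta$ runs over the nonzero elements of $(\fa\mathfrak{d})^{-1}$.
By \eqref{eqn: packing}, the $m$-th smallest $\eta$ satisfies $|\eta|^D\gg m/N\fa$.
Summing over $m$ gives the result.
\end{proof}

\begin{proposition} \label{prop: first moment}
Let $0<\sigma<2n$ and $j\geq2$. If $\fp\nmid2\fb_Q$, $q\leq X^\sigma$, and $x\in\bF_q$, then
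\begin{align*}
    \sum_{\bfa\in\Lambda_Q}W_X(\bfa)\chi_{\fp}(f_{\bfa}(x))\ll_j X^{w-j(2n-\sigma)}.
\end{align*}
\end{proposition}
\begin{proof}
Fix one of the cosets of $\prod_i\fb_Q^{2i}$ in $\Lambda_Q$, and fix $a_2,\ldots,a_{n-1}$.
Only $O(X^{w-2n})$ such choices meet the support of $W_X$.
Then $a_n$ runs over a coset of $\fb_Q^{2n}$, which splits into $q$ cosets of $\fp\fb_Q^{2n}$.
The residue $f_{\bfa}(x)$ is constant on each of these, and takes each value in $\bF_q$ on exactly one.
Apply Lemma \ref{lem: Poisson} to these $q$ cosets, with $Y=X^{2n}$ and with $\Phi$ equal to $W$ as a function of its last variable.
The main terms are equal, so they cancel because $\sum_{b\in\bF_q}\chi_{\fp}(b)=0$.
The errors add up to $O(Y(q/Y)^j)=O(X^{2n-j(2n-\sigma)})$, uniformly in $a_2,\ldots,a_{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm: rank}}

Let $\ff(C)$ be the conductor of the Jacobian of $C$.

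\begin{lemma} \label{lem: conductor}
If $\bfa\in\Lambda$ lies in the support of $W_X$ and $\Delta(\bfa)\neq0$, then
\begin{align*}
    N\ff(C_{\bfa})\ll|N\Delta(\bfa)|\ll X^{4gn}.
\end{align*}
\end{lemma}
\begin{proof}
The second bound follows from $\Delta(\xi\cdot\bfa)=\xi^{4gn}\Delta(\bfa)$.
For the first, the conductor exponent at $\fp$ is bounded in terms of $g$ and $K_{\fp}$ \cite{BK}, so we may ignore the primes of residue characteristic at most $n$.
At any other prime, inertia acts tamely.
By \eqref{eqn: invariants} and Proposition \ref{prop: comparison} (1), the exponent is then $2g-\dim V^I=t+2u\leq d(\lambda)$.
Now $\pm\Delta(\bfa)$ is the determinant of multiplication by $f_{\bfa}'$ on $\cO_{\fp}[x]/(f_{\bfa})$.
Modulo $\fp$, this map has corank $\deg\gcd(\overline f_{\bfa},\overline f_{\bfa}')\geq d(\lambda)$.
Hence $d(\lambda)\leq\ord_{\fp}\Delta(\bfa)$.
\end{proof}

Fix $\varepsilon>0$.
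By smoothing the uniform density on $(-n,n)$, choose an even smooth function $\psi\geq0$ with compact support in $(-n,n)$, such that $\int\psi=1$ and $4gn\int\psi^2\leq2g+\varepsilon$.
Put $\phi=\widehat\psi^{\,2}$, where $\widehat\psi(y)=\int\psi(x)e^{-2\pi ixy}\,dx$. Then
\begin{align*}
    \phi\geq0, \qquad \phi(0)=1, \qquad \widehat\phi=\psi*\psi\geq0, \qquad 4gn\,\widehat\phi(0)\leq2g+\varepsilon,
\end{align*}
and $\widehat\phi$ is supported in $[-\sigma,\sigma]$ for some $\sigma<2n$.

Write $-\frac{L'}{L}(s,C/K)=\sum_{\fp}\sum_{m\geq1}a_{\fp^m}(C)q^{-ms}\log q$, with central point $s=1$.
We have $|a_{\fp^m}(C)|\leq2gq^{m/2}$ at every prime.
As usual, the Hasse--Weil conjecture means that the completed $L$-function is entire of order one and satisfies its functional equation.
The explicit formula \cite[Theorem 5.12]{IK} then reads
\begin{equation} \label{eqn: explicit}
\begin{split}
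    \sum_{\gamma}\phi\left(\frac{\gamma\log X}{2\pi}\right)
    ={}&\widehat\phi(0)\frac{\log N\ff(C)}{\log X}+O\left(\frac{1}{\log X}\right)\\
    &-\frac{2}{\log X}\sum_{\fp}\sum_{m\geq1}\frac{a_{\fp^m}(C)\log q}{q^m}\,\widehat\phi\left(\frac{m\log q}{\log X}\right),
\end{split}
\end{equation}
where $1+i\gamma$ runs over the nontrivial zeros.
The error term comes from the discriminant of $K$ and the gamma factor, which do not depend on $C$.
Under the generalized Riemann hypothesis, the left side is at least $r(C)$.
For every $\bfa\in\Lambda$, including those with $\Delta(\bfa)=0$, define
\begin{align*}
    T(\bfa):=\frac{2}{\log X}\sum_{\fp\nmid2\fb_Q}\frac{\log q}{q}\,\widehat\phi\left(\frac{\log q}{\log X}\right)\sum_{x\in\bF_q}\chi_{\fp}(f_{\bfa}(x)).
\end{align*}

\begin{proposition} \label{prop: one curve}
Under the hypotheses of Theorem \ref{mainthm: rank}, and uniformly for $\bfa$ as in Lemma \ref{lem: conductor},
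\begin{align*}
    r(C_{\bfa})\leq3g+\varepsilon+T(\bfa)+o(1) \qquad (X\to\infty).
\end{align*}
\end{proposition}
\begin{proof}
By Lemma \ref{lem: conductor}, the conductor term in \eqref{eqn: explicit} is at most $2g+\varepsilon+o(1)$.
The terms with $m\geq3$ contribute $O(1/\log X)$.
Mertens' estimate $\sum_{N\fp\leq Y}(\log q)/q=\log Y+O(1)$ and partial summation give
\begin{align} \label{eqn: Mertens}
    \frac{2}{\log X}\sum_{\fp}\frac{\log q}{q}\,\widehat\phi\left(\frac{2\log q}{\log X}\right)=\int_0^\infty\widehat\phi+o(1)=\frac12+o(1).
\end{align}
Since $|a_{\fp^2}(C_{\bfa})|\leq2gq$, the terms with $m=2$ contribute at most $g+o(1)$.

It remains to consider $m=1$.
If $\fp\nmid2\Delta(\bfa)$, then $-a_{\fp}(C_{\bfa})=\sum_x\chi_{\fp}(f_{\bfa}(x))$.
For every odd $q$, this character sum is at most $2g\sqrt q$ in absolute value by Weil's bound, because $\overline f_{\bfa}$ has odd degree $n$.
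So the terms with $m=1$ contribute $T(\bfa)+O(E/\log X)$, where
\begin{align*}
    E=\sum_{\fp\mid2\fb_Q\Delta(\bfa)}\frac{\log q}{\sqrt q}
    \ll1+\sum_{N\fp\leq\log X}\frac{\log q}{\sqrt q}+\frac{\log|N\Delta(\bfa)|}{\sqrt{\log X}}\ll\sqrt{\log X}.
\end{align*}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm: rank}]
Only $O(X^\sigma)$ primes occur in $T(\bfa)$, and each contributes $O(1)$.
By Proposition \ref{prop: first moment} with $j$ large,
\begin{align} \label{eqn: mean T}
    \sum_{\bfa\in\Lambda_Q}W_X(\bfa)T(\bfa)\ll X^{\sigma+w-j(2n-\sigma)}=o(X^w).
\end{align}
As a polynomial in $a_n$, the discriminant has leading term $\pm n^na_n^{n-1}$.
So only $O(X^{w-2n})$ points of $\Lambda$ in the support of $W_X$ have $\Delta(\bfa)=0$.
They contribute $O(X^{w-2n+\sigma})=o(X^w)$ to \eqref{eqn: mean T}, and may be omitted from it.

Now we use $r\geq0$, $\omega\leq W$, and $\Lambda_\infty\subset\Lambda_Q$.
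By Lemma \ref{lem: domain}, Proposition \ref{prop: one curve}, and \eqref{eqn: mean T},
\begin{align*}
    \sum_{C\in\cH(X)}r(C)
    \leq\sum_{\bfa\in\Lambda_Q,\ \Delta(\bfa)\neq0}W_X(\bfa)r(C_{\bfa})
    \leq(3g+\varepsilon)\sum_{\bfa\in\Lambda_Q}W_X(\bfa)+o(X^w).
\end{align*}
Proposition \ref{prop: global counting} with $A=U$ therefore gives
\begin{align*}
    \limsup_{X\to\infty}\frac{1}{\#\cH(X)}\sum_{C\in\cH(X)}r(C)\leq(3g+\varepsilon)\frac{\delta_Q\int W}{\delta_\infty\int\omega}.
\end{align*}
The left side does not depend on $\varepsilon$, $Q$, or $W$.
Since $\omega$ is Riemann integrable, we may take $\int W$ arbitrarily close to $\int\omega$.
Letting also $Q\to\infty$ and $\varepsilon\to0$, we obtain the bound $3g$.
\end{proof}

\begin{remark} \label{rem: second moment}
The bound becomes $2g+\frac12$ if we average the terms with $m=2$ as well.
Let $\chi$ be the quadratic character of $\bF_{q^2}$, and put $s_{\fp}(\bfa)=\sum_{x\in\bF_{q^2}}\chi(f_{\bfa}(x))$.
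Then $|s_{\fp}(\bfa)|\leq2gq$, and $s_{\fp}(\bfa)=-a_{\fp^2}(C_{\bfa})$ for $\fp\nmid2\Delta(\bfa)$.
As above, we may discard the primes dividing $2\fb_Q$, replace $-a_{\fp^2}(C_{\bfa})$ by $s_{\fp}(\bfa)$, and include the points with $\Delta(\bfa)=0$.
This changes the average by $o(1)$.

Fix $a_2,\ldots,a_{n-2}$ and let $(a_{n-1},a_n)$ run over $\bF_q^2$.
Then $f_{\bfa}(x)$ is equidistributed in $\bF_{q^2}$ if $x\notin\bF_q$, and in $\bF_q$ if $x\in\bF_q$.
Since $\chi$ is trivial on $\bF_q^\times$, the mean of $s_{\fp}$ is $q-1$; this computation is from \cite[Proposition 4.3]{JP}.
Only primes with $q\leq X^n$ occur, and $n<2(n-1)$.
So Lemma \ref{lem: Poisson}, applied to $a_n$ and then to $a_{n-1}$, shows that within each coset of $\prod_i\fb_Q^{2i}$ the $q^2$ residue classes have the same weight, up to $O_j(X^{-j})$ for every $j$.
By \eqref{eqn: Mertens}, the terms with $m=2$ thus contribute $\frac12+o(1)$ on average, in place of $g+o(1)$.
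\end{remark}

\end{document}
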